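\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{mdefinition}{Definition}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mnotation}{Notation}
\newtheorem{mprop}{Proposition}
\newtheorem{mhyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
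\newcommand{\ov}{\overline}

\title{Picky Elements in Arbitrary Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $p$-element of a finite group is picky if it lies in a unique Sylow $p$-subgroup. Rae proved that picky elements of $p$-solvable groups have large order, and Moret\'o asked for a version of this result for all finite groups. We show for $p\geq 5$ that, if a finite group has a $p$-solvable subgroup of $p$-length $k$, then its picky elements have order at least $p^{k-7}$. This is best possible apart from the constant $7$. A bound exponential in $k$ holds also for $p=2$ and $p=3$.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Picky elements} of a finite group are $p$-elements which are contained in exactly one Sylow $p$-subgroup. They arose in the work of Mar\'oti, Mart\'inez and Moret\'o \cite{MMM} on coverings by Sylow subgroups, and they are the subject of a series of recent local--global conjectures on character values; see \cite{Moreto}. In the same way, we call a $p$-subgroup \textit{picky} if exactly one Sylow $p$-subgroup contains it.

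\smallskip

The notion is much older than its name. Thompson conjectured that the $p$-length of a $p$-solvable group with a picky subgroup $A$ is bounded in terms of $|A|$. Using methods of Dade and Hartley, Rae \cite{Rae} confirmed this when $A$ is cyclic or $p$ is odd. In particular, in a $p$-solvable group of $p$-length $k$, a picky element has order at least $p^{(k-1)/2}$. Rae suggested that the correct exponent might be about twice as large.

\smallskip

Moret\'o \cite[Section~2]{Moreto} observes that picky elements seem to have large order in arbitrary finite groups, and he poses the problem of making this precise. There is detailed information on picky elements in particular families, such as symmetric groups \cite{MMM} and groups of Lie type \cite{Malle}, but we know of no general bound. One could try to count the layers of a normal series, as in the $p$-solvable case. However, such a count says nothing about simple groups, where the phenomenon is clearly visible. We therefore use the $p$-lengths of \textit{all} $p$-solvable subgroups, an invariant which was considered in another context by Khukhro and Shumyatsky \cite{KS}.

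\smallskip

All groups in this paper are finite, and we work in the following setting.

\begin{mhyp}\label{Hyp}
$G$ is a group, $p$ is a prime, and $A$ is a picky subgroup of $G$ of order $p^a$. The Sylow $p$-subgroup of $G$ containing $A$ is called $P$.
\end{mhyp}

\begin{mdefinition}
Write $\ell(U)$ for the $p$-length of a $p$-solvable group $U$. For any group $X$ set
$$\kappa(X):=\max\{\ell(U): U\leq X,\ U\mbox{ is $p$-solvable}\}.$$
\end{mdefinition}

If $X$ is $p$-solvable, then $\kappa(X)=\ell(X)$. So the next theorem, which is our answer to Moret\'o's problem, extends Rae's theorem to all finite groups.

\begin{mtheorem}\label{Main}
Suppose $A$ is cyclic, so that $G$ has a picky element of order $p^a$.
\begin{itemize}
\item[(a)] If $p\geq 5$, then $\kappa(G)\leq a+7$.
\item[(b)] For every prime $p$, we have $\kappa(G)\leq 14a+2$.
\end{itemize}
\end{mtheorem}

Thus, for $p\geq 5$, the rate of growth suggested by Rae holds without any solvability assumption. Part (a) can be improved only in the additive constant, since a cycle of length $p^a$ is picky in $\Sym(p^a)$ and $\kappa(\Sym(p^a))=a$; see Example~\ref{ExSym}. Note that a $p$-solvable subgroup of $G$ need not contain a conjugate of $A$, so Rae's theorem cannot be applied to it. For odd primes we obtain also the statement of Thompson's conjecture for arbitrary finite groups.

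\begin{mtheorem}\label{Main2}
If $p$ is odd, then $\kappa(G)$ is bounded by a function of $|A|$.
\end{mtheorem}

Both theorems rely on the following bound for composition factors, in which neither $p$ nor $A$ is restricted.

\begin{mprop}\label{Rank}
Let $L$ be a composition factor of $G$ of order divisible by $p$. If $L$ is an alternating group of degree $n$, or a classical group whose natural module has dimension $n$, then $n\leq (2p+4)|A|$.
\end{mprop}

The proof of Proposition~\ref{Rank} uses Chevalley's theorem on polynomial equations. It treats all classical groups, all characteristics and all kinds of automorphisms at once. To deduce the theorems, we descend along a chain of monolithic quotients of $G$ and compare, at each step, the decrease of $\kappa$ with the decrease in the order of the image of $A$. The theorems depend on the classification of finite simple groups.

\smallskip

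Section~\ref{S2} contains the results we quote and some elementary lemmas. Proposition~\ref{Rank} is proved in Section~\ref{S3}. The single steps of the descent are studied in Section~\ref{S4} and put together in Section~\ref{S5}. In Section~\ref{S6} we give examples, bound the non-$p$-solvable length, and say what remains open. Maps act on the right, and a group is called \textit{$p$-closed} if it has a normal Sylow $p$-subgroup.

\begin{mnotation}
For a group $X$ set
$$\mu(X):=\max_H \ell(H)\quad\mbox{and}\quad \mu'(X):=\max_H \ell(H/O_p(H)),$$
where $H$ runs over the $p$-solvable subgroups of $X$ which contain a Sylow $p$-subgroup of $X$.
\end{mnotation}

\section{Preliminaries}\label{S2}

We begin with the main results needed from the literature. The first is due to Rae \cite{Rae}; see also the account in \cite[Section~2]{Moreto}.

\begin{theorem}\label{RaeThm}
Suppose $G$ is $p$-solvable. If $A$ is cyclic, then $\ell(G)\leq 2a+1$. If $p$ is odd, then $\ell(G)$ is bounded by a function of $|A|$.
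\end{theorem}

The next theorem is contained in Theorems A and B of Hall and Higman \cite{HH}, except that part (a) for $p=2$ was proved by Bryukhanova \cite{Bry}.

\begin{theorem}\label{HHThm}
Let $U$ be a $p$-solvable group.
\begin{itemize}
\item[(a)] $\ell(U)$ is at most the derived length of a Sylow $p$-subgroup of $U$.
\item[(b)] If $O_p(U)=1$ and $U$ acts faithfully on a vector space in characteristic $p$, then the minimal polynomial of each element of order $p$ has degree at least $p-1$.
\end{itemize}
\end{theorem}

The following statements are special cases of the results of Guralnick, Malle and Navarro \cite{GMN}.

\begin{theorem}\label{GMNThm}
Let $L$ be a nonabelian simple group with a Sylow $p$-subgroup $Q\neq 1$.
\begin{itemize}
\item[(a)] If $p\geq 5$ and $B$ is a $p$-subgroup of $\Aut(L)$ normalizing $Q$, then $B$ has a nontrivial fixed point on $N_L(Q)/Q$.
\item[(b)] If $p$ is odd, then $N_L(Q)\neq QC_L(Q)$.
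\end{itemize}
\end{theorem}

Parts (a) and (b) of the next lemma show that Hypothesis~\ref{Hyp} is inherited by overgroups of $A$ and by quotients. We will often use this without comment.

\begin{lemma}\label{Basic}
\begin{itemize}
\item[(a)] If $A\leq H\leq G$, then $A$ is picky in $H$.
\item[(b)] If $N\unlhd G$, then $AN/N$ is picky in $G/N$.
\item[(c)] Every $A$-invariant $p$-subgroup of $G$ lies in $P$.
\item[(d)] If $H\leq G$ and $A\leq O_p(H)$, then $H$ is $p$-closed. In particular, $C_G(A)$ is $p$-closed.
\item[(e)] If $D$ is a $P$-invariant $p'$-subgroup of $G$, then $C_D(A)=C_D(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every $p$-subgroup of $G$ containing $A$ lies in $P$. This gives (a) and (c), and (d) follows from (a). If $H/N$ is a Sylow $p$-subgroup of $G/N$ containing $AN/N$, then $A$ lies in a Sylow $p$-subgroup of $H$. The latter is a Sylow $p$-subgroup of $G$, so $H=PN$. This proves (b). Finally, $C_D(A)$ normalizes $P$, whence $[C_D(A),P]\leq P\cap D=1$.
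\end{proof}

\begin{lemma}\label{Components}
Let $N=L_1\times\dots\times L_k\unlhd G$, where the $L_i$ are nonabelian simple groups of order divisible by $p$.
\begin{itemize}
\item[(a)] The image $B$ of $N_A(L_1)$ in $\Aut(L_1)$ is picky in $L_1B$. In particular, $B\neq 1$.
\item[(b)] If $p\geq 5$, then $A$ and $P$ have the same orbits on $\{L_1,\dots,L_k\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be a right transversal of $N_A(L_1)$ in $A$. If $R$ is a $B$-invariant Sylow $p$-subgroup of $L_1$, then $\prod_{t\in T}R^t$ is an $A$-invariant $p$-group, so $R=P\cap L_1$ by \ref{Basic}(c). Every Sylow $p$-subgroup of $L_1B$ containing $B$ has the form $RB$ for such an $R$. Hence $B$ is picky in $L_1B$. As $L_1$ is not $p$-closed, $B\neq 1$.

For (b) set $Q_i:=P\cap L_i$ and $Q:=P\cap N=Q_1\times\dots\times Q_k$. The group $N_N(Q)P/Q$ has the normal $p'$-subgroup $D=D_1\times\dots\times D_k$, where $D_i\cong N_{L_i}(Q_i)/Q_i$. By \ref{GMNThm}(a), there is an element $1\neq d\in D_1$ fixed by $N_A(L_1)$. Then $\prod_{t\in T}d^t$ is fixed by $A$, and thus by $P$ according to \ref{Basic}(e). The nontrivial coordinates of this element correspond to the $A$-orbit of $L_1$. So this orbit is $P$-invariant. The same argument applies to each $L_i$.
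\end{proof}

We turn now to the invariants $\kappa$, $\mu$ and $\mu'$. Clearly $\kappa$ does not increase on passing to subgroups.

\begin{lemma}\label{Kappa}
Let $X$ be a group.
\begin{itemize}
\item[(a)] If $N\unlhd X$, then $\kappa(X)\leq\kappa(N)+\kappa(X/N)$.
\item[(b)] If $N_1,\dots,N_k\unlhd X$ intersect trivially, then $\kappa(X)\leq\max_i\kappa(X/N_i)$.
\item[(c)] $\kappa(X)$ is at most the derived length of a Sylow $p$-subgroup of $X$.
\item[(d)] If $X\leq\GL_n(q)$ or $X\leq \PGL_n(q)$ for some prime power $q$, then $\kappa(X)\leq\lfloor\log_p n\rfloor+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the corresponding properties of the $p$-length, and (c) follows from \ref{HHThm}(a). For (d) it is enough to consider a $p$-solvable subgroup $U$ of $\GL_n(q)$. If $p\mid q$, set $U_0:=U/O_p(U)$. This group acts faithfully on the direct sum of the composition factors of the natural module, so by the Fong--Swan theorem it has a faithful complex representation of degree $n$. If $p\nmid q$, set $U_0:=U$. In both cases, a Sylow $p$-subgroup of $U_0$ has a faithful complex representation of degree $n$. An irreducible $p$-group of degree $p^i$ is monomial, and a Sylow $p$-subgroup of $\Sym(p^i)$ has derived length $i$. Hence $\ell(U_0)\leq\lfloor\log_p n\rfloor+1$ by (c), and $\ell(U)\leq \ell(U_0)+1$.
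\end{proof}

\begin{lemma}\label{Lift}
Let $X$ be a group with Sylow $p$-subgroup $S$, and let $N\unlhd X$. Suppose $SN\leq H_1\leq X$ and $H_1/N$ is $p$-solvable. Then $H:=N_{H_1}(S\cap N)$ is $p$-solvable, $S\leq H$ and $HN=H_1$. In particular, $\mu(X/N)\leq\mu(X)$ and $\mu'(X/N)\leq\mu'(X)$.
\end{lemma}

\begin{proof}
The Frattini argument gives $HN=H_1$. Since $H\cap N$ is $p$-closed, $H$ is $p$-solvable. For the last inequality note that $O_p(H)$ maps into $O_p(H_1/N)$.
\end{proof}

\section{The proof of Proposition~\ref{Rank}}\label{S3}

In this section, $L$ is a nonabelian simple group of order divisible by $p$, and $B$ is a $p$-subgroup of $\Aut(L)$ which is picky in $LB$.

\begin{lemma}\label{AltCase}
If $L=\Alt(n)$ with $n\geq 7$, then $n\leq(2p+4)|B|$.
\end{lemma}

\begin{proof}
We have $B\leq\Sym(n)$. For each $B$-orbit $\Delta$ choose a Sylow $p$-subgroup $R_\Delta$ of $\Sym(\Delta)$ containing the group induced by $B$, and set $R:=\prod_\Delta R_\Delta$. Suppose $p+3$ of the orbits have the same length. The corresponding groups $R_\Delta$ are permutation isomorphic, so $R$ is normalized by a subgroup $S\cong\Alt(p+3)$ which permutes these orbits. As $S$ is perfect, $S\leq L$. Now $B\leq O_p((R\cap LB)S)$, and \ref{Basic}(d) shows that $S$ is $p$-closed. This is false. Hence
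$$n\leq(p+2)(1+p+\dots+|B|)\leq(2p+4)|B|.\qedhere$$
\end{proof}

\begin{lemma}\label{ClassicalCase}
If $L$ is a classical group whose natural module has dimension $n\geq 9$, then $n\leq(2p+4)|B|$.
\end{lemma}

\begin{proof}
Let $r$ be the defining characteristic of $L$; we allow $r=p$. If $L$ is unitary, symplectic or orthogonal, let $V$ be the natural module, $F$ its field, and $(\;,\;)$ the nondegenerate reflexive form on $V$. (As usual, orthogonal groups of odd dimension are taken only in odd characteristic.) If $L=\PSL(V_0)$ with $V_0=\FF_q^n$, let $F:=\FF_q\times\FF_q$ with the involution interchanging the factors, and let $V:=V_0\oplus V_0^*$ with the hermitian form given by evaluation. Its isometry group is $\GL(V_0)$. In each case, $V$ is a free $F$-module of rank $n$.

Let $I$ be the group of isometries and $\Gamma$ the group of semisimilarities of $V$, taken with respect to the quadratic form if $L$ is orthogonal. Thus each $g\in\Gamma$ is semilinear for an automorphism $\sigma(g)$ of $F$, and there is $\tau(g)\in F^\times$ with $(ug,vg)=\tau(g)(u,v)^{\sigma(g)}$ for all $u,v\in V$. Since $n\geq 9$, we have $\Aut(L)=\Gamma/F^\times$, and $L$ is the image of $I'$; see \cite[Chapter~2]{KL}. In the linear case, the graph automorphism is semilinear for the involution of $F$.

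\smallskip

Let $\hat B$ be the preimage of $B$ in $\Gamma$, and let $\Lambda$ be the $\FF_r$-subalgebra of $\End_{\FF_r}(V)$ generated by $F$ and $\hat B$. It is spanned over $F$ by a transversal of $F^\times$ in $\hat B$, so $|\Lambda|\leq|F|^{|B|}$. Choose a simple $\Lambda$-module $U$ whose multiplicity $m$ in the socle of $V$ is maximal. The module $\Lambda^*=\Hom_{\FF_r}(\Lambda,\FF_r)$ is injective and contains every simple module. Hence $V$ embeds into $(\Lambda^*)^m$, and thus $n\leq m|B|$. We may therefore assume, for a contradiction, that
\begin{equation}\label{mLarge}
m>2d+2,\quad\mbox{where }d:=p+1.
\end{equation}

Set $E:=\End_\Lambda(U)$ and write $|E|=r^e$. Let $\mathcal B$ be the $\FF_r$-space of all forms $\beta:U\times U\to F$ which are sesquilinear in the same sense as $(\;,\;)$ and satisfy
$$\beta(ug,vg)=\tau(g)\beta(u,v)^{\sigma(g)}\quad\mbox{for all }u,v\in U,\ g\in\hat B.$$
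We claim that
\begin{equation}\label{FewForms}
\dim_{\FF_r}\mathcal B\leq e.
\end{equation}
Let $0\neq\beta_0\in\mathcal B$. The left radical of $\beta_0$ is a proper $\Lambda$-submodule of $U$, so $\beta_0$ is nondegenerate. Hence each $\beta\in\mathcal B$ can be written as $\beta(u,v)=\beta_0(u\varepsilon,v)$ for a unique $F$-linear map $\varepsilon:U\to U$. For $g\in\hat B$ we have
$$\beta_0(ug\varepsilon,vg)=\tau(g)\beta_0(u\varepsilon,v)^{\sigma(g)}=\beta_0(u\varepsilon g,vg).$$
So $\varepsilon\in E$, which proves (\ref{FewForms}). Our next claim is:
\begin{equation}\label{Singular}
\mbox{$V$ has a totally singular $\Lambda$-submodule $W\cong U^d$.}
\end{equation}
The space $\mathcal H:=\Hom_\Lambda(U,V)$ has dimension $m$ over $E$. For $\varphi,\psi\in\mathcal H$, let $\langle\varphi,\psi\rangle\in\mathcal B$ be the form $(u,v)\mapsto(u\varphi,v\psi)$. This pairing is $\FF_r$-bilinear, and $\langle\varphi,\psi\rangle=0$ implies $\langle\psi,\varphi\rangle=0$. Suppose $0\leq j\leq d$ and $\varphi_1,\dots,\varphi_j\in\mathcal H$ are linearly independent over $E$, with $\langle\varphi_h,\varphi_i\rangle=0$ for all $h,i$. An $E$-complement to their span has dimension $(m-j)e$ over $\FF_r$. For $\psi$ in this complement consider the conditions
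$$\langle\varphi_1,\psi\rangle=\dots=\langle\varphi_j,\psi\rangle=0\quad\mbox{and}\quad\langle\psi,\psi\rangle=0.$$
By (\ref{FewForms}), they amount to at most $je$ linear and at most $e$ quadratic homogeneous equations over $\FF_r$. By (\ref{mLarge}), $(m-j)e>je+2e$. So Chevalley's theorem provides a nonzero solution $\varphi_{j+1}$. In this way we find $\varphi_1,\dots,\varphi_{d+1}$, and the sum of their images is a totally isotropic submodule isomorphic to $U^{d+1}$. It is totally singular unless $L$ is orthogonal and $r=2$. In that case its singular vectors form a $\Lambda$-submodule of codimension at most $1$ over $F$, which still contains a copy of $U^d$. This proves (\ref{Singular}).

\smallskip

The group $S:=\SL_d(r)$ acts on $W\cong U^d$ by matrices. This action is faithful and $F$-linear, and it commutes with $\hat B$. The stabilizer $I_W$ of $W$ induces all $F$-linear automorphisms of $W$, by Witt's lemma or, in the linear case, by inspection. As $d\geq 3$, $S$ is perfect, so the group induced by $(I_W)'$ contains $S$. Set $Y:=(I_W)'\hat B$, and let $\ov Y$ be the group induced by $Y$ on $W$, taken modulo the image of $F^\times$. Then $B\leq Y/F^\times\leq LB$, and $\ov Y$ is a quotient of $Y/F^\times$. So the image of $B$ is picky in $\ov Y$, and it is centralized by the image $\ov S$ of $S$. By \ref{Basic}(d), $\ov S$ is $p$-closed. However, $\ov S$ maps onto $\PSL_{p+1}(r)$, which is a nonabelian simple group of order divisible by $p$. This is the desired contradiction.
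\end{proof}

\begin{proof}[Proof of Proposition~\ref{Rank}]
We may assume $n\geq 9$. After replacing $G$ by a quotient, $L$ is a direct factor of a minimal normal subgroup of $G$. By \ref{Components}(a), $A$ has a section $B\leq\Aut(L)$ which is picky in $LB$. Now apply \ref{AltCase} or \ref{ClassicalCase}.
\end{proof}

\begin{corollary}\label{AutL}
If $|B|\leq p^b$, then $\kappa(\Aut(L))\leq b+9$. If in addition $p\geq 5$, then $\kappa(\Aut(L))\leq b+5$.
\end{corollary}

\begin{proof}
Note that $b\geq 1$, as $L$ is not $p$-closed. We go through the finite simple groups, using \ref{Kappa} and the description of their automorphism groups in \cite[Sections~2.5, 5.2 and 5.3]{GLS}.

Suppose $L$ is as in \ref{AltCase} or \ref{ClassicalCase}. Then $\Aut(L)$ has a normal subgroup with abelian quotient which embeds into some $\PGL_n(q)$. So $\kappa(\Aut(L))\leq\lfloor\log_p n\rfloor+3$. Since $n\leq(2p+4)p^b$, this is at most $b+6$, and at most $b+4$ if $p\geq 5$.

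Suppose $L$ is one of the remaining groups of Lie type, where we include $\Alt(5)$ and $\Alt(6)$ and exclude the Tits group. The group of inner-diagonal automorphisms acts faithfully on a Lie algebra of dimension at most $248$. The quotient of $\Aut(L)$ by this group is abelian, or the direct product of a cyclic group and $\Sym(3)$, so its $p$-length is at most $1$. Hence $\kappa(\Aut(L))\leq\lfloor\log_p248\rfloor+3$. This is at most $10$, and at most $6$ if $p\geq 5$.

Finally, if $L$ is sporadic or the Tits group, then a Sylow $p$-subgroup of $\Aut(L)$ has order at most $p^{46}$. Its class is thus less than $2^6$, and its derived length is at most $6$.
\end{proof}

\section{Properties of basic groups}\label{S4}

\begin{definition}
A group $X$ is \textbf{basic} if $p$ divides $|X|$, $O_p(X)=1$, and $X$ has a unique minimal normal subgroup $N$, which satisfies $C_X(N)\leq N$. We say that $X$ has \textbf{type I} if $N$ is a $p'$-group, and \textbf{type II} otherwise.
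\end{definition}

In type II, $N$ is a direct product of isomorphic nonabelian simple groups of order divisible by $p$, and $C_X(N)=1$.

\begin{lemma}\label{Reduce}
Every group $Y$ has a quotient $X$ which is trivial or basic and satisfies $\kappa(Y/O_p(Y))\leq\kappa(X)$. In particular, $\kappa(Y)\leq\kappa(X)+1$.
\end{lemma}

\begin{proof}
We may assume $O_p(Y)=1$ and $\kappa(Y)>0$. Let $X$ be a quotient of $Y$ of minimal order such that $O_p(X)=1$ and $\kappa(X)\geq\kappa(Y)$. Then $p$ divides $|X|$. Suppose $X$ has distinct minimal normal subgroups $N_1$ and $N_2$, and set $O_i/N_i:=O_p(X/N_i)$. Then $O_1\cap O_2$ is a normal $p$-subgroup of $X$ and thus trivial. By \ref{Kappa}(b), one of the groups $X/O_i$ contradicts the choice of $X$. So $X$ has a unique minimal normal subgroup $N$.

The Frattini subgroup $\Phi(X)$ is a $p'$-group, and the preimage of $O_p(X/\Phi(X))$ is nilpotent. Hence $O_p(X/\Phi(X))=1$, and $\Phi(X)=1$ by minimality. If $N$ is nonabelian, then $C_X(N)=1$. Otherwise $N$ has a complement $T$, and $C_T(N)$ is normal in $X$ and therefore trivial. Then $C_X(N)=N$.
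\end{proof}

\begin{lemma}\label{TypeII}
Suppose $G$ is basic of type II. Then there exist an integer $b$ with $1\leq b\leq a$ and a proper quotient $X$ of $G$, which is trivial or basic, such that the following hold:
\begin{itemize}
\item[(a)] $\kappa(G)\leq\kappa(X)+b+10$.
\item[(b)] If $A$ is cyclic, then the image of $A$ in $X$ has order at most $p^{a-b}$.
\item[(c)] If $p$ is odd, then $\mu(X)<\mu(G)$.
\end{itemize}
Moreover, if $p\geq 5$, then $\kappa(G)\leq a+5$.
\end{lemma}

\begin{proof}
Let $N=L_1\times\dots\times L_k$ be the minimal normal subgroup of $G$, and let $K$ be the kernel of the action of $G$ on $\Omega:=\{L_1,\dots,L_k\}$. Choose the notation such that $L_1$ lies in an $A$-orbit of maximal length $p^t$, and set $b:=a-t$. Then $|N_A(L_1)|=p^b$, and $b\geq 1$ by \ref{Components}(a). Since $K$ embeds into $\Aut(L_1)^k$, it follows from \ref{Components}(a), \ref{Kappa}(b) and \ref{AutL} that
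\begin{equation}\label{KappaK}
\kappa(K)\leq b+9,\quad\mbox{and}\quad\kappa(K)\leq b+5\ \mbox{ if }p\geq 5.
\end{equation}
Let $X$ be the quotient of $G/K$ given by \ref{Reduce}. Then (a) holds by \ref{Kappa}(a). If $A$ is cyclic, then $|AK/K|=p^t$, which gives (b).

\smallskip

Suppose $p\geq 5$. By \ref{Components}(b), all $P$-orbits on $\Omega$ have length at most $p^t$. So $PK/K$ embeds into a direct power of a Sylow $p$-subgroup of $\Sym(p^t)$, and its derived length is at most $t$. Thus $\kappa(G/K)\leq t$, and (\ref{KappaK}) yields $\kappa(G)\leq b+5+t=a+5$.

\smallskip

It remains to prove (c); compare \cite{KS} for this use of Sylow normalizers. Set $Q_i:=P\cap L_i$ and $Q:=P\cap N$. Apply \ref{Lift} first to $K/N\unlhd G/N$ and then to $N\unlhd G$. This gives a $p$-solvable subgroup $H$ of $G$ with $PN_N(Q)\leq H\leq N_G(Q)$ and $\ell(HK/K)=\mu(G/K)$. Suppose some $g\in O_{p',p}(H)$ does not normalize $L_i$. By \ref{GMNThm}(b), there is a $p'$-element $y\in N_{L_i}(Q_i)$ with $[Q_i,y]\neq 1$. As $y^g$ centralizes $L_i$, the commutator $y^{-1}y^g$ is a $p'$-element of $O_{p',p}(H)$ which does not centralize $Q_i$. This is impossible, because $O_{p'}(H)$ centralizes $Q$. Hence $O_{p',p}(H)\leq K$, and
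$$\mu(G)\geq\ell(H)\geq 1+\ell(HK/K)\geq 1+\mu(X).\qedhere$$
\end{proof}

For groups of type I we need the following observation. It allows us to argue with quadratic action in the manner of Hall and Higman.

\begin{lemma}\label{Quadratic}
Set $M:=O_{p'}(G)$. Suppose $C_G(M)\leq M$ and $A\neq 1$ is cyclic, and let $z\in A$ have order $p$. Then $[P,z,z]=1$.
\end{lemma}

\begin{proof}
Let $U$ be maximal among the abelian normal subgroups of $P$, so that $C_P(U)=U$. It is enough to show that $z$ centralizes $U$, for then $z\in U$.

Suppose $[U,z]\neq 1$. Then $[U,z]$ acts nontrivially on $M$. By coprime action, it acts nontrivially on a $P$-invariant Sylow $q$-subgroup $R$ of $M$ for some prime $q$, and hence on $V:=R/\Phi(R)$. Decompose $\ov V:=V\otimes\ov{\FF}_q$ into weight spaces $\ov V_\chi$ for $U$. Some weight $\chi$ of $\ov V$ is nontrivial on $[U,z]$. Then $\chi^z\neq\chi$, so the $A$-orbit of $\chi$ is regular. For $0\neq v\in\ov V_\chi$, the vector $\sum_{g\in A}vg$ is therefore fixed by $A$ but not by $U$. It follows that $\dim C_V(A)>\dim C_V(P)$. This contradicts \ref{Basic}(e), applied to $RP/\Phi(R)$.
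\end{proof}

\begin{lemma}\label{TypeI}
Suppose $G$ is basic of type I. Then $G$ has a proper quotient $X$, which is trivial or basic, such that $\kappa(G)\leq\kappa(X)+1$ and, unless $X$ has type II, the following hold:
\begin{itemize}
\item[(a)] $\mu'(X)<\mu'(G)$.
\item[(b)] If $p\geq 5$ and $A$ is cyclic, then the image of $A$ in $X$ has order at most $p^{a-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $M:=O_{p'}(G)$, $Y:=G/M$ and $\ov Y:=Y/\Phi(Y)$. Then $M\neq 1$, $C_G(M)\leq M$, and $\Phi(Y)$ is a $p$-group. By the Schur--Zassenhaus theorem and the Frattini argument, $O_{p'}(\ov Y)=1$. So every minimal normal subgroup of $\ov Y$ has order divisible by $p$.

Let $\ov D$ be the intersection of the centralizers of these minimal normal subgroups. As $\Phi(\ov Y)=1$, a theorem of Gasch\"utz shows that $O_p(\ov Y)$ is the product of the abelian ones and has a complement $\ov T$ in $\ov Y$. Then $\ov D\cap\ov T$ is normal in $\ov Y$ and contains no minimal normal subgroup. Hence $\ov D=O_p(\ov Y)$. By \ref{Kappa}(a),(b), there is thus a minimal normal subgroup $W$ of $\ov Y$ with
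$$\kappa(G)\leq 1+\kappa(X_0),\quad\mbox{where }X_0:=\ov Y/C_{\ov Y}(W).$$
If $W$ is nonabelian, then $X:=X_0$ is basic of type II and we are done. So assume $W$ is a $p$-group. Then $X_0$ acts faithfully and irreducibly on $W$, and $O_p(X_0)=1$. By \ref{Reduce}, $X_0$ has a trivial or basic quotient $X$ with $\kappa(X_0)\leq\kappa(X)$. We suppose that $X$ does not have type II and verify (a) and (b).

\smallskip

Since $W$ has a complement in $\ov Y$, the group $W\rtimes X_0$ is a quotient of $Y$. For each $p$-solvable subgroup $H$ of $X_0$ we have $O_{p',p}(WH)=WO_p(H)$, and so $\ell(WH)=1+\ell(H/O_p(H))$. Furthermore, every subgroup of $G$ containing $M$ has trivial $p$-core. Using \ref{Lift}, we obtain
$$\mu'(G)\geq\mu(Y)\geq\mu(W\rtimes X_0)\geq 1+\mu'(X_0)\geq 1+\mu'(X).$$
This proves (a).

\smallskip

Now let $p\geq 5$ and let $A$ be cyclic. As $G$ is not $p$-closed, $A$ contains an element $z$ of order $p$. We have to show that $z$ maps to $1$ in $X$, and we may assume $X\neq 1$. Write $X=X_0/R$, and let $S/R$ be its minimal normal subgroup, which is a $p'$-group. Denote the images of $z$ and $P$ in $X_0$ by $z_0$ and $P_0$, and set
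$$H:=N_S(P_0\cap R)\gen{z_0}.$$
Then $H$ is $p$-solvable, and $HR=S\gen{z_0}$ by the Frattini argument. Since $P$ covers $W$, \ref{Quadratic} gives $[W,z_0,z_0]=1$. The group $H/O_p(H)$ acts faithfully on the direct sum of the $H$-composition factors of $W$. As $p-1>2$, it follows from \ref{HHThm}(b) that $z_0\in O_p(H)$. Hence the image of $z_0$ in $X$ centralizes $S/R$. Since $C_X(S/R)$ is a $p'$-group, this image is trivial.
\end{proof}

\section{The proofs of Theorems~\ref{Main} and \ref{Main2}}\label{S5}

We define a sequence $G_1,\dots,G_{m+1}$ of quotients of $G$. Let $G_1$ be the quotient given by \ref{Reduce}, so that
\begin{equation}\label{Start}
\kappa(G)\leq\kappa(G_1)+1.
\end{equation}
If $G_i$ is basic, let $G_{i+1}$ be the proper quotient of $G_i$ given by \ref{TypeI} or \ref{TypeII}, according to the type of $G_i$. The sequence ends with $G_{m+1}=1$. Let $p^{a_i}$ be the order of the image of $A$ in $G_i$. Write $J$ for the set of all $i\leq m$ such that $G_i$ has type II, and for $i\in J$ let $b_i$ be the integer from \ref{TypeII}. By \ref{Lift}, the numbers $\mu(G_i)$ and $\mu'(G_i)$ do not increase with $i$, and they are at most $\mu(G)$.

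\begin{lemma}\label{Sum}
We have $\kappa(G)\leq 1+\mu(G)+\sum_{i\in J}(b_i+11)$.
\end{lemma}

\begin{proof}
The difference $\kappa(G_i)-\kappa(G_{i+1})$ is at most $b_i+10$ if $i\in J$, and at most $1$ otherwise. There are at most $|J|$ indices $i\notin J$ with $i+1\in J$. By \ref{TypeI}(a), there are at most $\mu(G)$ indices $i\leq m$ with $i,i+1\notin J$. Now sum over $i$ and use (\ref{Start}).
\end{proof}

By Sylow's theorem, $\mu(G)=\ell(H)$ for a $p$-solvable subgroup $H$ containing $P$. As $A$ is picky in $H$, the bounds in \ref{RaeThm} apply to $\mu(G)$.

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $p\geq 5$. If $J=\emptyset$, then \ref{TypeI}(b) gives $m\leq a$, and so $\kappa(G)\leq 1+m\leq a+1$. Otherwise let $j$ be the least element of $J$. By \ref{TypeI}(b), we have $a_{i+1}<a_i$ for $1\leq i\leq j-2$, whence $a_j\leq a-j+2$. The last assertion of \ref{TypeII} now yields
$$\kappa(G)\leq 1+(j-1)+\kappa(G_j)\leq j+a_j+5\leq a+7.$$
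This proves (a).

Let $p$ be arbitrary. By \ref{TypeII}(b), $|J|\leq\sum_{i\in J}b_i\leq a$. Moreover, $\mu(G)\leq 2a+1$. So \ref{Sum} gives $\kappa(G)\leq 1+(2a+1)+12a$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
By \ref{TypeII}(c), $|J|\leq\mu(G)$. Since $b_i\leq a$ for all $i\in J$, it follows from \ref{Sum} that
$$\kappa(G)\leq 1+(a+12)\mu(G).$$
By \ref{RaeThm}, $\mu(G)$ is bounded in terms of $|A|$.
\end{proof}

\section{Final Remarks and Examples}\label{S6}

\subsection{Sharpness}
The coefficient of $a$ in Theorem~\ref{Main}(a) is optimal, even for simple groups.

\begin{ex}\label{ExSym}
Let $p\geq 5$ and $a\geq 1$. Let $x\in\Sym(p^a)$ be a cycle of length $p^a$, and let $S$ be a Sylow $p$-subgroup containing $x$. Then $S$ preserves a system of blocks of size $p^i$ for each $i\leq a$, and these must be the block systems of $\gen{x}$. The stabilizer in $S$ of a block $\Delta$ with $|\Delta|>1$ induces a group of order $p$ on the $p$ maximal subblocks of $\Delta$. So each element of $S$ agrees on these subblocks with some power of $x$. The permutations which preserve the block systems and have this property for all $\Delta$ form a $p$-group depending only on $x$. Hence $x$ is picky in $\Sym(p^a)$, and thus also in $\Alt(p^a)$.

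The iterated wreath product of $a$ copies of $\operatorname{AGL}_1(p)$ is a solvable subgroup of $\Sym(p^a)$ of $p$-length $a$. Together with \ref{Kappa}(c), this gives $\kappa(\Alt(p^a))=\kappa(\Sym(p^a))=a$.
\end{ex}

\subsection{Other measures of size}
One might hope to compare the order of a picky element with the exponent or the derived length of $P/O_p(G)$. This fails already for solvable groups.

\begin{ex}
Let $P\neq 1$ be any $p$-group with cyclic center, and let $V$ be a faithful irreducible $\FF_qP$-module for a prime $q\neq p$. An element of order $p$ in $Z(P)$ fixes no nonzero vector, so it is picky in $V\rtimes P$. Moreover, $O_p(V\rtimes P)=1$.
\end{ex}

\subsection{The non-$p$-solvable length}
Consider the normal series of $G$ in which each factor is either $p$-solvable or a direct product of nonabelian simple groups of order divisible by $p$. The least possible number of factors of the second kind is the non-$p$-solvable length $\lambda_p(G)$ of \cite{KS}. It satisfies a bound without additive constant.

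\begin{proposition}
If $A$ is cyclic, then $\lambda_p(G)\leq a$.
\end{proposition}

\begin{proof}
We use induction on $a$. We may assume that $G\neq 1$ and that $G$ has no nontrivial $p$-solvable normal subgroup. Let $N$ be the socle of $G$, and let $K$ be the kernel of the action on its simple factors. By \ref{Components}(a), each of these factors is normalized by the subgroup of order $p$ in $A$. So $A\cap K\neq 1$, and $\lambda_p(G/K)\leq a-1$. Since outer automorphism groups of simple groups are solvable, $K/N$ is solvable, and the assertion follows.
\end{proof}

For $p\geq 5$, equality holds in the iterated wreath product of $a$ copies of $\Alt(p)$, as this subgroup of $\Sym(p^a)$ contains a cycle of length $p^a$.

\subsection{What remains open}
We have not determined the best constants in Theorem~\ref{Main}, and those in part (b) are presumably far from the truth. Our argument also does not cover Theorem~\ref{Main2} for $p=2$ and noncyclic $A$. Apart from the restriction in \ref{RaeThm}, the proof of \ref{TypeII}(c) breaks down there, because a simple group can have a self-normalizing Sylow $2$-subgroup.

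\end{document}
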